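\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item{\bf Proof.}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the number of triangles\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We count labelled planar graphs by vertices, edges and triangles.
  This gives in particular the generating series of triangle-free
  planar graphs. The main step is a rational parametrization for
  3-connected maps, which comes from a recursive description with one
  catalytic variable. We then prove that the number of triangles in a
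  uniform random planar graph is asymptotically normal.
\end{abstract}

\section{Introduction}

Labelled planar graphs were counted asymptotically by Gim\'enez and
Noy \cite{GN}, after the work of Bender, Gao and Wormald \cite{BGW} on
the 2-connected ones. Their method goes through 3-connected maps and
gives the limit law of many parameters; see the survey \cite{Noy}. The
number of triangles is not among them. To our knowledge, both its
limit law and the enumeration of triangle-free planar graphs have
remained open.

These two questions have been answered for series-parallel graphs
\cite{DRR} and for cubic planar graphs \cite{NRRcubic}. For planar
maps, one knows the enumeration by girth \cite{BF,BG} and central
limit theorems for patterns \cite{DHW}. For general planar graphs, the
closest result is the local convergence theorem of Stufler
\cite{Stufler}, which concerns first-order behaviour and says nothing
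about fluctuations.

The first aim of this article is to count planar graphs according to
their number of triangles. We obtain an explicit system of equations
for the generating series (Theorem \ref{enum}). Giving weight zero to
triangles yields the exact enumeration of triangle-free planar graphs.

The second aim is to prove that the number of triangles satisfies a
central limit theorem, with linear mean and variance (Theorem
\ref{clt}). This requires the singularities of the system when the
weight of a triangle is close to $1$. We do not determine the
asymptotics for other weights, and in particular not for weight zero.

The plan is borrowed from Chapoton's enumeration of Tamari intervals
\cite{Chapoton}. One removes a border edge and records the length of
the border in an extra variable. One then checks an algebraic solution
of the resulting equation. Finally, one reaches the indecomposable
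objects by inverting a unique decomposition. For maps, these
techniques go back to Tutte \cite{Tutte63,Tutte68}. We apply them to
maps with two colours of edges, where the colour records whether an
edge of a 3-connected component is really present in the graph.

Several other ideas come from earlier work. Short cycles are cancelled
by substitution as in \cite{BG}, and networks are refined as in
\cite{DRR}. Our marked maps form a two-matrix model, and the general
theory of these models \cite{Eynard} suggested the shape of the
solution. The Ising model was used in a related way in \cite{NRRbip}
to count 3-connected bipartite maps.

\section{Graphs and maps}

A \textbf{graph} is simple and labelled. A \textbf{triangle} is a
cycle of length $3$. Let $\PP(z,y,\theta)$ be the exponential
generating series of planar graphs, where $z$ counts vertices, $y$
edges and $\theta$ triangles. Let $\PP_1$ and $\PP_2$ be the series of
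connected and of 2-connected planar graphs, the single edge being
included in $\PP_2$.

A \textbf{map} is a connected multigraph embedded in the sphere and
rooted at a corner. This corner lies in the \textbf{root face}, and the
other faces are \textbf{inner}. The \textbf{root edge} follows the root
corner along the root face. Every edge of a map will be red or blue. A
map is \textbf{reduced} if it has no red loop and no two parallel red
edges. A \textbf{red triangle} is a triangle with three red edges; it
need not bound a face.

Let $H_r(z,R,B,\theta)$ and $H_b(z,R,B,\theta)$ count the simple
3-connected maps whose root edge is red and blue, respectively. The
root edge and its two ends have weight $1$. The other vertices have
weight $z$, and the other edges have weight $R$ if red and $B$ if
blue. Every red triangle has weight $\theta$. Throughout, we write
\begin{equation}
  D=R+B,\qquad S=\frac{zD^2}{1+zD}.
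\end{equation}

\subsection{Networks}

A \textbf{network} is a connected graph with two ordered unlabelled
vertices, its \textbf{poles}, which becomes a 2-connected planar
multigraph when a new edge is added between the poles. A \textbf{plane
network} is a non-separable map with at least two edges, from which
the root edge has been removed. Poles have weight $1$.

We use the classical decomposition \cite{Tutte63,Walsh}. Every network
or plane network is, in a unique way, one of the following:
\begin{itemize}
\item a single edge;
\item a \textbf{series} composition of at least two non-series networks;
\item a \textbf{parallel} composition of at least two non-parallel
  networks, which are ordered only in the plane case;
\item a \textbf{polyhedral} network, obtained from a 3-connected planar
  graph (or map) by removing a root edge and replacing each other edge
  by a network.
\end{itemize}

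\section{Enumeration of planar graphs by triangles}

The numbers of triangle-free planar graphs on $n\geq 1$ vertices begin
with
\begin{equation}
  1,\ 2,\ 7,\ 41,\ 388,\ 5779,\ \dots
\end{equation}
To describe the whole series $\PP$, take four indeterminates
$\lambda,a,b,\kappa$ and consider the rational functions of $s$
\begin{equation}
  \label{AY}
  \begin{gathered}
  A=(s-1)\Big(a+\frac{1-a}{s}-b\kappa(s-1)\Big),\qquad
  Y=\frac{s}{s-1}+\lambda s+\kappa s^2,\\
  X=m-A-bY.
  \end{gathered}
\end{equation}
At infinity $X\sim\gamma s$, where $\gamma=-a-b(\lambda+2\kappa)$.
Write $[f]$ for the coefficient of $s^{-1}$ in the expansion of $f$ at
infinity, and let $J_{ij}=[X^iY^jY']$. Set
\begin{equation}
  z=J_{10}=a+\lambda-a\lambda.
\end{equation}
The quantity $J_{20}$ is affine in $m$ with slope $2z$, and we fix $m$
by $J_{20}=0$. Put
\begin{equation}
  \label{moments}
  F_2=\frac{J_{30}}{3},\quad F_3=\frac{J_{40}}{4},\quad G_0=J_{11},\quad
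  G_1=\frac{J_{21}-z^2}{2}.
\end{equation}
Finally, define $R$, $B=D-R$, $N$ and $\theta$ by
\begin{gather}
  \label{RDN}
  R=\frac{G_1^2}{G_0^2F_2},\qquad
  1+D=\frac{J_{12}}{G_0^2}-\frac1z,\qquad
  1+N=\frac{z^2G_1}{G_0^2F_2},\\
  \label{theta}
  (1-\theta)\,z^3F_3=\theta\,\frac{\kappa}{\gamma^2}\,F_2^3 .
\end{gather}
All these are rational functions of $\lambda,a,b,\kappa$. We expand
them in a variable $t$ by setting $a=ta_1$, $b=tb_1$ and
$\kappa=t^2\kappa_1$, over the field
$\KK=\mathbb{Q}(\lambda,a_1,b_1,\kappa_1)$.

\begin{theorem}
  \label{enum}
  (i) The series $H_r$ and $H_b$ are algebraic. They are determined by
  the parametrization above and the identities
  \begin{equation}
    \label{Hparam}
    \begin{aligned}
    H_b(z,R,B,\theta)&=\frac{B}{1+B}-S-\frac{bG_0^2}{z^2},\\
    H_r(z,R,B,\theta)&=\frac{N}{1+N}-S-(\theta-1)zR^2-\frac{bG_0^2}{z^2}.
    \end{aligned}
  \end{equation}
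  (ii) Now let $z,y,\theta$ be indeterminates, and let $R,B$ be the
  power series in $z$ defined by
  \begin{equation}
    \label{graphnet}
    R=y\exp\big(S+(\theta-1)zR^2+\tfrac12H_r\big),\qquad
    B=\exp\big(S+\tfrac12H_b\big)-1.
  \end{equation}
  Then, with primes denoting derivatives in the first variable,
  \begin{equation}
    \label{blocks}
    \PP_2=\frac{z^2}{2}\int_0^y R\,\frac{dy}{y},\qquad
    \PP_1'=\exp\PP_2'(z\PP_1',y,\theta),\qquad \PP=\exp\PP_1 .
  \end{equation}
\end{theorem}

\begin{proof}
  Equations (\ref{graphnet}) are proved in Section \ref{networks},
  where $R$ counts the networks containing the edge between the poles.
  These are the graphs of $\PP_2$ with a distinguished oriented edge,
  which gives the first equation of (\ref{blocks}). The other two are
  the usual decompositions into blocks and components. They apply
  because each triangle lies in one block. This proves (ii).

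  Give reduced maps the weight $z$ per vertex, $p=F_2/(zm)^2$ per red
  edge, $q=b/m^2$ per blue edge and $\theta$ per red triangle. Let $M$
  be their generating series, and write $M=z+M_r+M_b$ according to the
  colour of the root edge. We show in Sections \ref{cycles} and
  \ref{equation} that
  \begin{equation}
    \label{MG}
    M=mG_0,\qquad M_r=G_1,
  \end{equation}
  and that $m=1+O(t)$, $p=\gamma/\lambda+O(t^2)$ and
  $\theta=1-\kappa/\gamma^2+O(t)$.

  Let us compute $M_b$. The bracket of a derivative is zero, so
  \[
    mJ_{11}-\tfrac12J_{21}=-\tfrac12[(A+bY)^2YY']
    =-\tfrac12[A^2YY']+bJ_{12}.
  \]
  The product $AY$ is a polynomial, with value $1-z$ at $s=0$ and $1$
  at $s=1$. Adding the residues of $(AY)^2Y'/Y$ at these two points
  gives $[A^2YY']=(1-z)^2-1$. Hence $M_b=mG_0-z-G_1=bJ_{12}$.

  Now apply Proposition \ref{mapnet}, in which
  $\hat p=F_2G_0^2/z^4$ and $\hat q=bG_0^2/z^2$. Its first three
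  equations give (\ref{RDN}), and the last two give (\ref{Hparam}).

  At $t=0$, the quadruple $(z,R/t,B/t,\theta)$ equals
  \[
    \big(\lambda,\ -a_1/\lambda-b_1,\ b_1,\ 1-\kappa_1/(a_1+b_1\lambda)^2\big).
  \]
  These four elements generate $\KK$ and are algebraically
  independent. So (\ref{Hparam}) determines the homogeneous parts of
  $H_r$ and $H_b$ in $(R,B)$ one after the other. Both series are
  algebraic, since five rational functions of four variables are
  algebraically dependent.
\end{proof}

In particular, $\PP(z,y,0)$ counts triangle-free planar graphs, and
the algebraic series $z^2R\,H_r(z,R,0,0)$ counts triangle-free
3-connected maps.

For example, take $\lambda=1$, $b=0$ and $\theta=0$, so that $z=1$ and
$\kappa=\gamma^2-3\gamma^3+6\gamma^4-\cdots$. Modulo $\gamma^6$, one
finds
\[
  R=\gamma-\gamma^2-\gamma^4+2\gamma^5,\quad
  B=\gamma^2-\gamma^3-2\gamma^5,\quad
  N=\gamma^3-2\gamma^4+2\gamma^5 .
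\]
Both right-hand sides of (\ref{Hparam}) then vanish modulo $\gamma^6$,
as they should, because the red tetrahedron is excluded.

\section{Decomposition of networks}
\label{networks}

We regard all edges of a graph as red. Call a network \textbf{red} if
a red edge joins its poles, and \textbf{blue} otherwise.

\begin{lemma}
  \label{subst}
  Replace the edges of a simple graph $C$ by networks. A red triangle
  of the result either lies in one network, or comes from a triangle
  of $C$ whose three networks are red.
\end{lemma}

\begin{proof}
  Suppose that a triangle contains a non-pole vertex of some network.
  Then its three vertices belong to this network. So do its edges,
  because $C$ is simple. Any other triangle has its three vertices in
  $C$.
\end{proof}

\begin{proposition}
  The exponential series $R$ and $B$ of red and blue networks satisfy
  (\ref{graphnet}).
\end{proposition}

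\begin{proof}
  A series network is a non-series network followed by an arbitrary
  one. Their series therefore solves $S=z(D-S)D$, as the notation
  anticipates. By Lemma \ref{subst}, polyhedral networks are counted
  by $H_b/2$. The factor $1/2$ comes from Whitney's theorem that a
  3-connected planar graph has exactly two embeddings. A blue network
  is a nonempty set of series or polyhedral networks, whence the
  equation for $B$.

  A red network consists of the edge between the poles and a possibly
  empty such set. Each red path of length $2$ between the poles now
  creates one more triangle. A series network contains such a path
  exactly when it consists of two red networks, so $S$ becomes
  $S+(\theta-1)zR^2$. In a polyhedral network, these paths correspond
  to red triangles through a red root edge, so $H_b$ becomes $H_r$.
\end{proof}

We turn to reduced maps, with weights $z,p,q,\theta$ and series
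$M=z+M_r+M_b$. Set $\hat p=p(M/z)^2$ and $\hat q=q(M/z)^2$. Let $R$
and $B$ now count red and blue reduced plane networks, with edge
weights $\hat p$ and $\hat q$. Let $N$ count the blue ones with an
extra factor $\theta$ for each red path of length $2$ between the
poles.

\begin{proposition}
  \label{mapnet}
  We have
  \begin{gather*}
    M_r=z^2\hat p(1+N),\qquad M_b=z\hat q+z^2\hat q(1+D),\qquad
    R=\hat p(1+N)^2,\\
    \frac{B}{1+B}=\hat q+S+H_b,\qquad
    \frac{N}{1+N}=\hat q+S+(\theta-1)zR^2+H_r .
  \end{gather*}
\end{proposition}

\begin{proof}
  A map is obtained from the block of its root edge by inserting a map
  in each corner. There are two corners per edge, which explains
  $\hat p$ and $\hat q$. The root block is a blue loop, a single edge,
  or a root edge together with a plane network. If the root edge is
  red, this network is blue and is counted by $N$. This gives $M_r$
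  and $M_b$.

  The last two equations are obtained as for graphs, with sequences in
  place of sets and with the single blue edge as one more non-parallel
  network. A red plane network has exactly one red edge between its
  poles, with a possibly empty sequence on each side. This gives $R$.
\end{proof}

\section{Removal of short cycles}
\label{cycles}

Deleting an edge does not give a simple recursion for reduced maps, so
we pass to a larger family. A \textbf{marked map} is a map, not
necessarily reduced, in which some inner faces of degree $1$ or $3$
are marked. All sides of a marked face must be red.

The weights lie in $\KK[[t]]$. They are $z$ per vertex, $r_0$ per red
edge, $b$ per blue edge, $c_d$ per marked face of degree $d$, and
$m^{-d}$ per unmarked inner face of degree $d$. We assume that $z$ and
$m$ are invertible, and that $r_0$ and $b$ have valuation $1$.

For a word $w$ in two letters $\rr$ and $\bb$, let $\av{w}$ count the
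marked maps in which the colours along the root face spell $w$. This
series is invariant under rotation of $w$, and equals $z$ for the
empty word. We extend it linearly and set
\begin{equation}
  \Phi=\sum_{j\geq0}m^{-j-1}(\rr+\bb)^j,\qquad
  F_k=\av{\rr^k},\qquad G_k=\av{\Phi\,\rr^k}.
\end{equation}
Section \ref{equation} will show that this agrees with
(\ref{moments}).

\begin{proposition}
  \label{short}
  Assume that $F_1=0$, and put $r=F_2/z^2$. There is a unique
  $\theta\in\KK[[t]]$ such that
  \begin{equation}
    \label{c3}
    \theta\,c_3z^3r^3=(\theta-1)F_3 .
  \end{equation}
  Reduced maps with weights $z,\ r/m^2,\ b/m^2,\ \theta$ satisfy
  $M=mG_0$ and $M_r=G_1$.
\end{proposition}

\begin{proof}
  The interior of a cycle is the side that does not contain the root
  face. None of the three operations below changes the word of the
  root face.

  The interiors of two red loops are nested or disjoint. Group
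  together the maps that agree outside their outermost red loops. Each
  such loop, with all its possible contents, has total weight
  $F_1/z=0$. So maps with a red loop may be discarded from every
  $\av{w}$.

  In the remaining maps, call \textbf{lens} the interior of a cycle
  formed by two red edges. The lenses with given ends lie in a largest
  one. Two lenses with different pairs of ends have boundaries meeting
  in at most one point, so they are nested or disjoint. Collapsing
  each maximal lens to a red edge gives a reduced marked map.
  Conversely, each red edge of such a map can be replaced
  independently by a single red edge or a filled lens, with total
  weight $F_2/z^2=r$. So $\av{w}$ also counts reduced marked maps with
  weight $r=r_0+O(t^2)$ per red edge.

  Write $\av{w}_c$ for this last series when marked triangles have
  weight $c$. A red root face of degree $3$ is now bounded by a
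  triangle, so
  \begin{equation}
    \label{F3}
    \av{\rr^3}_c=z^3r^3\big(c+m^{-3}+t f(c)\big),\qquad f\in\KK[c][[t]].
  \end{equation}
  Thus (\ref{c3}) has a unique solution $\theta=1+m^3c_3+O(t)$.

  Now consider reduced maps without marks, with the same weights and a
  factor $\theta$ per red triangle. Expanding $\theta=1+(\theta-1)$
  amounts to selecting some red triangles, each with weight
  $\theta-1$. Two distinct red triangles meet in at most one vertex or
  one edge, so their interiors are nested or disjoint. Empty the
  outermost selected triangles and mark them. This shows that the maps
  with word $w$ are counted by $\av{w}_c$ with $c=(\theta-1)I$, where
  $I$ is the total weight of the contents of a red triangle.

  Taking $w=\rr^3$ gives $\theta z^3r^3I=\av{\rr^3}_c$, hence
  $\theta cz^3r^3=(\theta-1)\av{\rr^3}_c$. By (\ref{F3}), this reads
  $c=(\theta-1)(m^{-3}+tf(c))$, which has a unique solution. By
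  (\ref{c3}), this solution is $c_3$.

  Finally, in $m\av{\Phi}$ and in $\av{\Phi\rr}$ a root face of degree
  $d$ also has weight $m^{-d}$. The face weights then amount to
  $m^{-2}$ per edge.
\end{proof}

\section{Functional equation}
\label{equation}

We record the length of a red border with a variable $x$. Set
\begin{equation}
  W=\sum_{k\geq0}\frac{F_k}{x^{k+1}},\qquad
  \Gamma=\sum_{k\geq0}\frac{G_k}{x^{k+1}},\qquad
  Q=\frac{x}{r_0}-c_1-c_3x^2 .
\end{equation}

\begin{proposition}
  \label{tutte}
  The two series
  \begin{equation}
    \label{func}
    (Q-W)W-\Gamma\qquad\text{and}\qquad\big(m-x-b(Q-W)\big)\Gamma-W
  \end{equation}
  are polynomials in $x$. This characterizes $(F_k)$ and $(G_k)$ among
  sequences in $\KK[[t]]$ such that $F_0=z$ and $G_k\to0$
  $t$-adically.
\end{proposition}

\begin{proof}
  Delete the root edge. Either the map splits in two, or the root face
  merges with an inner face. Therefore
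  \begin{align*}
    \av{\rr w}&=r_0\Big(\sum_{w=w_1\rr w_2}\av{w_1}\av{w_2}
      +\av{(c_1+c_3\rr^2+\Phi)w}\Big),\\
    \av{\bb w}&=b\Big(\sum_{w=w_1\bb w_2}\av{w_1}\av{w_2}+\av{\Phi w}\Big).
  \end{align*}
  The second relation gives $\av{\bb\rr^k}=bG_k$. The identity
  $m\Phi=1+(\rr+\bb)\Phi$ gives $\av{\bb\Phi\rr^k}=mG_k-F_k-G_{k+1}$.
  For $w=\rr^k$ and $w=\rr^k\bb$, the first relation then becomes
  \begin{align}
    \label{E1}
    F_{k+1}&=r_0\Big(c_1F_k+c_3F_{k+2}+G_k+\sum_{i+j=k-1}F_iF_j\Big),\\
    \label{E2}
    mG_k&=F_k+\Big(1+\frac{b}{r_0}\Big)G_{k+1}
      -b\Big(c_1G_k+c_3G_{k+2}+\sum_{i+j=k-1}F_iG_j\Big).
  \end{align}
  These say that $x^{-k-1}$ has coefficient zero in (\ref{func}).

  Suppose that two solutions agree modulo $t^n$. By (\ref{E1}), their
  $F_k$ agree modulo $t^{n+1}$. By (\ref{E2}), the differences $d_k$
  of their $G_k$ satisfy $md_k\equiv(1+b/r_0)d_{k+1}$ modulo
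  $t^{n+1}$. Since $d_k\to0$, they all vanish modulo $t^{n+1}$.
\end{proof}

We now give the solution. Take $A,X,Y,m,z$ as in Section 3. Invert
$x=X(s)$ at $s=\infty$, and write
\begin{equation}
  \label{ansatz}
  Y=Q(x)-W(x),
\end{equation}
where $Q$ is a quadratic polynomial and $W=O(1/x)$. The coefficients
of $Q$ define $r_0$, $c_1$ and $c_3$. Write also $WY=P+\Gamma$, where
$P$ is a polynomial in $x$ and $\Gamma=O(1/x)$.

\begin{proposition}
  \label{solution}
  The series $W$ and $\Gamma$ so defined are those of marked maps with
  these weights. Moreover $F_1=0$, $c_3=-\kappa/\gamma^2$, and
  (\ref{moments}) holds.
\end{proposition}

\begin{proof}
  In this proof, $F_k$ and $G_k$ denote the coefficients of the
  proposed series. Changing variables and integrating by parts gives
  \[
    F_k=-[X^kX'Y]=J_{k+1,0}/(k+1).
  \]
  In particular $F_0=z$ and $F_1=0$. Since $2WY=Q^2-W^2-Y^2$, we find
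  in the same way $G_0=J_{11}$ and $2G_1=J_{21}-z^2$.

  We next check the valuations. At $t=0$ we have $X=m-1+1/s$ and
  $J_{20}=2\lambda(m-1)$, so $m=1+O(t)$. With $w=\gamma s$,
  \[
    X=w+x_0+\frac{\gamma(1-a)}{w}-\frac{\gamma b}{w-\gamma},\qquad
    Y=\frac{w}{w-\gamma}+\frac{\lambda}{\gamma}w+\frac{\kappa}{\gamma^2}w^2,
  \]
  where $x_0=O(t)$ is constant. It follows that
  $c_3=-\kappa/\gamma^2$, that $1/r_0=\lambda/\gamma+O(t)$ and that
  $c_1\in\KK[[t]]$. Both $X/\sqrt t$ and $\sqrt t\,Y$ are Laurent
  series in $\sqrt t/w$ with coefficients in $\KK[[\sqrt t]]$, and the
  first has leading term $w/\sqrt t$. So $\sqrt t\,Y$ is also a
  Laurent series in $\sqrt t/x$ with such coefficients. Thus $F_k$ has
  valuation at least $k/2$. Equation (\ref{E1}) holds by the
  definition of $\Gamma$, and shows that $G_k\in\KK[[t]]$ and
  $G_k\to0$.

  By Proposition \ref{tutte}, it remains to prove that
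  \[
    \Pi=A\Gamma-W=(AY-1)\big(Q(X)-Y\big)-A\,P(X)
  \]
  is a polynomial in $X$. We claim that $\Pi=O(X)$ at each of the
  three simple poles of $X$.
  \begin{itemize}
  \item At $s=\infty$, we have $A=O(X^2)$, while $\Gamma$ and $W$ are
    $O(1/X)$.
  \item At $s=1$, both $A$ and $AY-1$ vanish.
  \item At $s=0$, we have $AY-1=-z+O(1/X)$ and $A=-X+O(1)$. As
    $P(X)=-c_3zX+O(1)$, the two terms in $X^2$ cancel.
  \end{itemize}
  The poles of $Y$ are among those of $X$, so $Y$ satisfies a monic
  cubic equation with coefficients polynomial in $X$. As $\Pi$ is a
  polynomial in $X$ and $Y$, we can write $\Pi=e_0+e_1Y+e_2Y^2$ with
  polynomials $e_i(X)$.

  Let $Y_i$ and $\Pi_i$ be the expansions in $1/x$ at the three poles.
  Then $Y_1\sim-c_3x^2$, $Y_2\sim-x/b$ and $Y_3=O(1/x)$. Lagrange
  interpolation gives
  \[
    e_2=\sum_i\frac{\Pi_i}{\prod_{j\neq i}(Y_i-Y_j)}=O(x^{-2}),
  \]
  so $e_2=0$. Then $e_1=(\Pi_1-\Pi_3)/(Y_1-Y_3)=O(1/x)$, so $e_1=0$.
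\end{proof}

With $c_3=-\kappa/\gamma^2$ and $r=F_2/z^2$, equation (\ref{c3}) is
(\ref{theta}). Propositions \ref{short} and \ref{solution} therefore
give (\ref{MG}) and the leading terms stated after it. This completes
the proof of Theorem \ref{enum}.

\section{Auxiliary results}

\subsection{The case $\theta=1$}

Take $\kappa=0$, so that $\theta=1$. Then $G_0=a+\lambda$ and
$J_{12}=a(1+2\lambda)+\lambda(1+\lambda)$. Replace $(\lambda,a)$ by
variables $(U,V)$, through
\begin{equation}
  \label{change}
  u=\frac{U}{1+U+V},\quad v=\frac{V}{1+U+V},\quad
  \lambda=\frac{u(1-v)}{v(1-u)},\quad a=-\lambda v .
\end{equation}
The inverse is given by $v=-a/\lambda$ and $u=1-(a+\lambda)/z$. Put
$\varepsilon=(1-u)^2(v-b)$. The formulas of Section 3 become
\begin{equation}
  \label{special}
  \begin{gathered}
    U=zD(1+V)^2,\qquad V=D(1+U)^2,\qquad \gamma=\lambda(v-b),\\
    G_0=z(1-u),\quad G_1=z^2\varepsilon(1+D),\quad
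    F_2=z^2(v-b)\big(1+\varepsilon(1+D)\big),\\
    \frac1{1+N}=\frac1{1+B}=\frac1{1+D}+\varepsilon .
  \end{gathered}
\end{equation}
Both $H_r$ and $H_b$ reduce to
\begin{equation}
  \label{MS}
  H(z,D)=\frac{D}{1+D}-S-v(1-u)^2,
\end{equation}
which is the formula of Mullin and Schellenberg \cite{MS}.
Differentiating at fixed $z$ gives
\begin{equation}
  \label{HD}
  \partial_DH=(1+D)^{-2}-\partial_DS-(1-u)^2(1-v)^2 .
\end{equation}

Let $R(z)$, $B(z)$ and $D(z)$ solve (\ref{graphnet}) for $y=\theta=1$,
so that $R=1+B$. Let $U(z)$ and $V(z)$ be the corresponding series.
All five have nonnegative coefficients. We use the following results
of \cite{BGW,GN}.
\begin{itemize}
\item[(a)] The series $H(z,D)$ converges inside the domain of
  convergence of $U(z,D)$. The series $D(z)$, $U(z)$ and $V(z)$
  converge at their radius of convergence $z_0\approx0.03819$. There
  $D\approx1.0942$, $U\approx0.532$ and $1+U+V=3UV$.
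\item[(b)] For $y=\theta=1$, the series $z\PP_1'$ takes the value
  $z_0$ at its radius of convergence $\rho$, and $z_0\PP_2''(z_0)<1$.
\item[(c)] The numbers of planar graphs and of connected planar graphs
  on $n$ vertices are asymptotic to positive multiples of
  $n^{-7/2}\rho^{-n}n!$.
\end{itemize}

A planar graph on $n$ vertices has at most $3n$ edges and at most $3n$
triangles. So each of our counting series, on a compact part of its
open domain of convergence, still converges when $y$ and $\theta$ are
complex and close enough to $1$.

\subsection{Singularities of $H_r$ and $H_b$}

\begin{lemma}
  \label{cusp}
  Suppose that $A'$ and $Y'$ have a common zero $s_0\notin\{0,1\}$,
  and let $\ell=1/(1-s_0)$. There is a tangent vector $\delta$ to the
  space of $(\lambda,a,b,\kappa)$ which annihilates $z$, $R$, $B$, $N$
  and $bG_0^2$, and which preserves (\ref{theta}) with $\theta$ fixed.
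  If $\kappa=0$, then $\delta\lambda=(1+\ell)\lambda$.
\end{lemma}

\begin{proof}
  Let $\chi=s(s-1)/(s-s_0)$, so that $\chi'(1)=\ell$. We look for
  $\delta$ such that
  \[
    \delta Y=\chi Y'+\ell Y,\qquad \delta A=\chi A'-\ell A,\qquad
    \delta b=-2\ell b .
  \]
  The function $\chi Y'+\ell Y$ has no finite pole, vanishes at $0$
  and is $O(s^2)$ at infinity. This defines $\delta\lambda$ and
  $\delta\kappa=(2+\ell)\kappa$, and proves the last assertion. The
  function $\chi A'-\ell A$ has a double zero at $1$, and its only
  possible finite pole is a simple pole at $0$. Its coefficient of
  $s^2$ is $-(2-\ell)b\kappa=-\delta(b\kappa)$. It therefore has the
  required form $(s-1)^2(\delta a/s-\delta(b\kappa))$.

  With $\delta m=-\ell m$ we get $\delta X=\chi X'-\ell X$. For
  $f=X^iY^jY'$, this gives $\delta f=(\chi f)'+(j+1-i)\ell f$, hence
  \[
    \delta J_{ij}=(j+1-i)\,\ell\,J_{ij}.
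  \]
  In particular $J_{20}=0$ is preserved, so this value of $\delta m$
  is the right one. The stated quantities are annihilated by
  homogeneity. Finally $\delta\gamma=(1-\ell)\gamma$, so $\delta$
  multiplies both sides of (\ref{theta}) by $-3\ell$.
\end{proof}

\begin{proposition}
  \label{local}
  Let $|z_*|=z_0$, and consider the point
  $(z,R,B,\theta)=(z_*,R(z_*),B(z_*),1)$. If $z_*\neq z_0$, then $H_r$
  and $H_b$ extend analytically near this point. If $z_*=z_0$, each of
  them has the local form
  \[
    h_1+h_2\,\big(\zeta(R,B,\theta)-z\big)^{3/2},
  \]
  where $h_1$, $h_2$ and $\zeta$ are analytic. The function $\zeta$ is
  the same for both. It equals $z_0$ at the point, and its derivatives
  in $R$ and $B$ are negative there.
\end{proposition}

\begin{proof}
  By (a), at $z_*$ we have $|D-1|<0.1$ and $|U|<0.54$. Hence
  $V=D(1+U)^2$ has positive real part. So none of $U$, $V$, $1+U$,
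  $1+V$, $1+U+V$, $R$, $1+B$, $1+D$, $1+zD$ vanishes. Formulas
  (\ref{change}) and (\ref{special}) then give a parameter point
  $(\lambda,a,b,0)$ above our point. There
  $\varepsilon=R/((1+B)(1+D))$ is nonzero, and so are $\gamma$, $G_0$
  and $F_2$.

  By the implicit function theorem, (\ref{theta}) defines $\kappa$
  locally as an analytic function of $(\lambda,a,b,\theta)$, vanishing
  for $\theta=1$. By (\ref{change}) and (\ref{special}), we may take
  $(U,R,B,\theta)$ as local coordinates instead. Then $z$ and the
  right-hand sides of (\ref{Hparam}) become analytic functions $Z$,
  $\eta_b$ and $\eta_r$ of these coordinates.

  Eliminating $U$ by $z=Z$ turns $\eta_r$ and $\eta_b$ into $H_r$ and
  $H_b$ inside the domain of convergence. To see this, expand in
  powers of $\theta-1$ at fixed $z,R,B$. Implicit differentiation
  expresses each coefficient as a rational function of $U,R,B$. By
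  Theorem \ref{enum}, the same calculation applies to the formal
  series $H_r$ and $H_b$, and it gives the same rational functions of
  $U(z,D)$, $R$ and $B$.

  For $\theta=1$, we have
  \[
    \frac1Z=\frac{D\,(1+D(1+U)^2)^2}{U},\qquad
    \frac{U\,\partial_UZ}{Z}=1-\frac{4UV}{(1+U)(1+V)} .
  \]
  The last fraction equals $4zD^2(1+U)(1+V)$. Along $D=D(z)$, it is a
  series in $z$ with positive coefficients in every degree $\geq1$,
  and by (a) its value at $z_0$ is $1$. Its modulus is thus less than
  $1$ at $z_*\neq z_0$. There $\partial_UZ\neq0$, which proves the
  first assertion.

  Now let $z_*=z_0$. Then $\partial_UZ=0$, and $\partial_U^2Z<0$
  because $1/Z$ has positive second derivative in $U$. We can
  therefore replace $U$ by a coordinate $\tau$ such that
  $Z=\zeta(R,B,\theta)-\tau^2$. The derivatives of $\zeta$ in $R$ and
  $B$ equal $\partial_DZ<0$. It remains to show that $\eta_r$ and
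  $\eta_b$ have no term linear in $\tau$.

  The relation $1+U+V=3UV$ gives $v=(1-u)/(1+3u)$. Hence
  \[
    \lambda=\frac{4u^2}{(1-u)^2},\qquad
    \frac{a-1}{a}=\frac{(1+u)^2}{4u^2}.
  \]
  So $A'=a+(1-a)/s^2$ and $Y'=\lambda-1/(s-1)^2$ have the common
  simple zero $s_0=(1+u)/(2u)\approx4.35$. Requiring these two zeros
  to stay equal is one analytic equation. It defines a set
  $\mathcal{C}$ of codimension at most $1$ through our point.

  On $\mathcal{C}$, Lemma \ref{cusp} gives a vector $\delta$ which
  annihilates $R,B,\theta,Z,\eta_r$ and $\eta_b$. It is nonzero near
  our point, because $s_0\neq2$. It is therefore a nonzero multiple of
  $\partial_\tau$, and $\delta Z=0$ forces $\tau=0$. For dimension
  reasons, $\mathcal{C}$ is locally the whole hypersurface $\tau=0$.
  Thus $\partial_\tau\eta_r$ and $\partial_\tau\eta_b$ vanish on it.
\end{proof}

\subsection{Transfer through an implicit equation}

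Let $\pi$ be a tuple of parameters near $\mathbf{1}=(1,\dots,1)$. A
series $f(z,\pi)$ has \textbf{type $\alpha$ at} $z_1>0$ if there are
$\epsilon>0$ and an analytic function $\xi(\pi)$, with
$\xi(\mathbf{1})=z_1$, such that for $\pi$ near $\mathbf{1}$:
\begin{itemize}
\item $f$ extends analytically to $|z|<z_1+\epsilon$ outside the ray
  $\xi(\pi)[1,\infty)$;
\item near $z_1$, one has $f=f_1+f_2\,(\xi(\pi)-z)^\alpha$ with $f_1$
  and $f_2$ analytic.
\end{itemize}
We allow $f_2$ to vanish. The next lemma is of a standard kind;
compare \cite[Chapter 2]{Drmota}.

\begin{lemma}
  \label{transfer}
  Let $w(z,\pi)$ be a vector of series satisfying $w=\Theta(z,w,\pi)$.
  Assume that $w(z,\mathbf{1})$ converges absolutely for
  $|z|\leq z_1$, and that $w$ is analytic on each smaller disc for
  $\pi$ close enough to $\mathbf{1}$. At the points
  $(z,w(z,\mathbf{1}),\mathbf{1})$ with $|z|=z_1$, assume that:
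  \begin{itemize}
  \item $\mathrm{Id}-\partial_w\Theta$ is invertible;
  \item if $z\neq z_1$, then $\Theta$ is analytic;
  \item if $z=z_1$, then $\Theta=\Theta_1+\Theta_2\Delta^{3/2}$ with
    $\Theta_1,\Theta_2,\Delta$ analytic, and
    $\Delta(z,w(z,\mathbf{1}),\mathbf{1})$ vanishes at $z_1$ with a
    negative left derivative.
  \end{itemize}
  Then $w$ has type $3/2$ at $z_1$.
\end{lemma}

\begin{proof}
  Away from $z_1$, apply the implicit function theorem. Near $z_1$,
  the same theorem solves $w=\Theta_1+\Theta_2\tau^3$ in the form
  $w=\omega(z,\pi,\tau^3)$, with $\omega$ analytic. By the last
  assumption, the equation $\tau^2=\Delta(z,\omega,\pi)$ can then be
  solved for $z$. This gives $z=\xi(\pi)-c(\pi)\tau^2+O(\tau^3)$ with
  $c(\mathbf{1})>0$. So $\tau$ is an analytic function of $\pi$ and
  $\sqrt{\xi-z}$, and $w=\omega(z,\pi,0)+O(\tau^3)$ has the required
  form. By local uniqueness, these local solutions agree with the
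  series inside the disc. Finitely many of them cover the circle.
\end{proof}

\section{Limit law of the number of triangles}

Let $T_n$ be the number of triangles in a uniform random planar graph
on $n$ labelled vertices.

\begin{theorem}
  \label{clt}
  There are constants $\mu>0$ and $\sigma>0$ such that $T_n$ has mean
  $\mu n+O(1)$ and variance $\sigma^2n+O(1)$, and such that, uniformly
  in $x\in\mathbb{R}$,
  \begin{equation}
    \mathbb{P}\Big(\frac{T_n-\mu n}{\sigma\sqrt n}\leq x\Big)
    =\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-s^2/2}\,ds+O(n^{-1/2}).
  \end{equation}
  The same holds for connected planar graphs, with the same $\mu$ and
  $\sigma$.
\end{theorem}

We prove this in the rest of the section, by following the singularity
through the equations of Theorem \ref{enum}.

\medskip

First apply Lemma \ref{transfer} to the system (\ref{graphnet}), with
$w=(R,B)$ and parameters $(y,\theta)$. Proposition \ref{local} gives
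the local forms of $\Theta$, with $\Delta=\zeta-z$. For $y=\theta=1$,
the matrix $\partial_w\Theta$ has rank at most one, and
\[
  \det(\mathrm{Id}-\partial_w\Theta)
  =1-(1+D)\big(\partial_DS+\tfrac12\partial_DH\big).
\]
On the circle $|z|=z_0$, fact (a) gives $|1+D|<2.1$ and
$|\partial_DS|=|1-(1+zD)^{-2}|<0.1$. As $H$ has nonnegative
coefficients, $|\partial_DH|$ is at most its value at $z_0$, which is
less than $1/4$ by (\ref{HD}). So the determinant does not vanish.

The series $R$ and $B$ increase with $z$ and $y$, while $\zeta$
decreases with $R$ and $B$. This gives the required sign for the
derivative of $\Delta$. Thus $R$ has type $3/2$ at $z_0$. The same
monotonicity shows that its singularity $\xi(y,\theta)$ satisfies
$\partial_y\xi<0$ at $(1,1)$.

\medskip

Next consider the integral giving $\PP_2(z,1,\theta)$, and cut it at a
fixed $y_1<1$ close to $1$. A network with $n$ labelled vertices has
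more than $n$ edges. So the integral over $[0,y_1]$ is analytic on a
disc of radius larger than $z_0$, for $\theta$ near $1$. The integral
over $[y_1,1]$ is analytic near every point of the circle other than
$z_0$.

Near $z_0$, solve $z=\xi(y,\theta)$ as $y=\upsilon(z,\theta)$. The
integrand has the form $f_1+f_2(\upsilon-y)^{3/2}$, so it has a
primitive $g_1+g_2(\upsilon-y)^{5/2}$ with $g_1$ and $g_2$ analytic.
The value of this primitive at $y_1$ is analytic near
$(z,\theta)=(z_0,1)$. Its value at $y=1$ shows that
$\PP_2(z,1,\theta)$ has type $5/2$ at $z_0$.

\medskip

From now on $y=1$. The series $w=z\PP_1'$ satisfies
$w=z\exp\PP_2'(w,1,\theta)$, and $\PP_2'$ has type $3/2$. For
$\theta=1$ and $|z|=\rho$, fact (b) gives $|w\PP_2''(w)|<1$ and
$|w|\leq z_0$. The latter is an equality only at $z=\rho$, since $w$
has positive coefficients. Lemma \ref{transfer} applies with
$\Delta=\xi(1,\theta)-w$. Hence $w$ has type $3/2$ at $\rho$, with a
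singularity that we call $\rho(\theta)$.

It follows that $\PP_1$ and $\PP=\exp\PP_1$ have type $5/2$. By
singularity analysis \cite[Chapters VI and IX]{FS}, the coefficient of
$z^n$ in either series is
\[
  \big(g(\theta)+O(1/n)\big)\,n^{-7/2}\rho(\theta)^{-n},
\]
uniformly for complex $\theta$ near $1$. In each case $g$ is analytic,
and $g(1)\neq0$ by (c). Therefore
\begin{equation}
  \mathbb{E}\,\theta^{T_n}=\frac{g(\theta)}{g(1)}
  \Big(\frac{\rho(1)}{\rho(\theta)}\Big)^n\big(1+O(1/n)\big).
\end{equation}
Let $\mu$ and $\sigma^2$ be the first two derivatives of
$-\log\rho(e^s)$ at $s=0$. By Hwang's quasi-powers theorem
\cite[Theorem IX.8]{FS}, this estimate gives the stated mean and
variance. It also gives the normal approximation with error
$O(n^{-1/2})$, provided that $\sigma\neq0$.

\medskip

It remains to prove that $\mu$ and $\sigma$ are positive. Call
\textbf{cherry} a set of three vertices $\{i,j,k\}$, in a component
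with at least $7$ vertices, such that $ij$ and $ik$ are edges and
exactly one edge leaves the set, this edge being incident to $i$. A
cherry is one side of a bridge. Sides of two bridges of a component
are nested or disjoint, or else they cover the component. So distinct
cherries are disjoint.

Adding or deleting the edge $jk$ preserves planarity and the set of
cherries, and changes the number of triangles by one. Let $K_n$ be the
number of cherries. Conditionally on the graph with all these edges
$jk$ removed, $T_n$ is thus a constant plus a binomial variable with
parameters $K_n$ and $1/2$. Hence
\[
  \mathbb{E}\,T_n\geq\tfrac12\,\mathbb{E}\,K_n,\qquad
  \operatorname{Var}T_n\geq\tfrac14\,\mathbb{E}\,K_n .
\]

One obtains a graph with a distinguished cherry as follows. Choose $i$
and $\{j,k\}$ in $3\binom n3$ ways, and decide whether $jk$ is an
edge. Then choose a planar graph on the other $n-3$ vertices, and join
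$i$ to a vertex lying in a component of size at least $4$. By (c), the
expected number of vertices in smaller components is bounded. Using
(c) again, we get $\mathbb{E}\,K_n\sim\rho^3n$. So $\mu\geq\rho^3/2$
and $\sigma^2\geq\rho^3/4$, and Theorem \ref{clt} is proved.

\end{document}
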